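\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=red, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Comparison in crossed products by finite groups]{A short proof
of the comparison theorem for crossed products of non-unital
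C*-algebras by finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Asadi-Vasfi and
Elliott on finite group actions with the weak tracial Rokhlin property.
For such an action $\af$ of $G$ on a simple, possibly non-unital,
C*-algebra $A$ which is not of type~I, the relative radius of
comparison of $A^{\af}$ is at most that of $A$, and equals $\card(G)$
times that of $A\rtimes_{\af}G$. When $A$ is stably finite, the purely
positive Cuntz classes of $A^{\af}$ are identified with the invariant
purely positive classes of $A$. The proof replaces the original norm
estimates by exact computations in the sequence algebra of the crossed
product. It also removes the hypotheses of exactness, stable finiteness,
and membership in the Pedersen ideal from the statements about the
radius of comparison.
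\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The radius of comparison, introduced by Toms in \cite{Tom06}, records
how large a gap in rank is needed to force Cuntz subequivalence.
Blackadar, Robert, Tikuisis, Toms, and Winter \cite{BRTW12} extended it
to non-unital C*-algebras by measuring the gap against a full positive
element $a$. The resulting number is written $\rc(\Cu(A),[a])$.

For an action $\af$ of a finite group $G$ with the weak tracial Rokhlin
property on an infinite-dimensional stably finite simple unital
C*-algebra $A$, Asadi-Vasfi, Golestani, and Phillips \cite{AGP21} proved
that
\[
\rc(A^{\af})\leq\rc(A)
\qquad\text{and}\qquad
\rc(A\rtimes_{\af}G)\leq\frac{1}{\card(G)}\cdot\rc(A).
\]
They also computed the purely positive part $\Cu_+(A^{\af})$ of the
Cuntz semigroup, following the work of Gardella and Santiago \cite{GS16}
on Rokhlin actions. Asadi-Vasfi and Elliott \cite{AE25} extended these
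results to non-unital algebras, using the form of the weak tracial
Rokhlin property due to Forough and Golestani \cite{FG20}. Related work
treats $m$-comparison \cite{FW26} and, for unital algebras, compact
groups \cite{FT25} and a dynamical radius of comparison \cite{AP26}.

We prove the following theorem. The inclusions
$A^{\af}\subseteq A\subseteq A\rtimes_{\af}G$ are suppressed from the
notation for elements.

\begin{thm}\label{Main}
Let $A$ be a simple C*-algebra which is not of type~I, and let
$\af\colon G\to\Aut(A)$ be an action of a finite group with the weak
tracial Rokhlin property. Put $n=\card(G)$, and let
$p=\frac1n\sum_{g\in G}u_g$ be the averaging projection in the
multiplier algebra of $(A\otimes\K)\rtimes_{\af\otimes\id}G$.
Let $a\in(A^{\af}\otimes\K)_+\setminus\{0\}$. Then:
\begin{enumerate}
\item\label{Main.1}
$\rc(\Cu(A^{\af}),[a])\leq\rc(\Cu(A),[a])$.
\item\label{Main.2}
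We have
\begin{align*}
\rc\big(\Cu(A\rtimes_{\af}G),[a]\big)
&=\tfrac1n\cdot\rc\big(\Cu(A\rtimes_{\af}G),[pa]\big)\\
&=\tfrac1n\cdot\rc\big(\Cu(A^{\af}),[a]\big)
\leq\tfrac1n\cdot\rc\big(\Cu(A),[a]\big).
\end{align*}
\item\label{Main.3}
If $A$ is stably finite, then the inclusion $\iota\colon A^{\af}\to A$
induces an isomorphism of ordered semigroups
$\Cu_+(A^{\af})\cup\{0\}\to\Cu_+(A)^{\af}\cup\{0\}$.
\end{enumerate}
\end{thm}

This contains the main results of \cite{AE25}, namely Theorem~3.24,
Theorem~4.3, Proposition~4.9, and Theorem~4.11 there. In that paper the
inequalities are proved for stably finite $A$, and (\ref{Main.2})
requires that $A$ be exact and that $a$ lie in the Pedersen ideal. We
also show that $\tau(pa)=\tau(a)/n$ for every lower semicontinuous
extended 2-quasitrace on the crossed product (Proposition~\ref{Rank}),
which answers Question~4.8 of \cite{AE25}.

The proof in \cite{AE25} has three long approximation arguments: one for
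injectivity, one for surjectivity, and one for the trace of $pa$. Here
the first and third are replaced by a single two-line computation. If
$(f_g)_{g\in G}$ is a Rokhlin tower in the sequence algebra, with sum
$f$, and $a$ is an invariant positive element commuting with it, then
\begin{equation}\label{Idea}
f_ga\sim pfa\qquad\text{for every } g\in G.
\end{equation}
The left side respects Cuntz comparison over $A$, while the right side
lives over the corner $p(A\rtimes_{\af}G)p\cong A^{\af}$. This gives
injectivity. Summing over $g$ gives $[fa]=n[pfa]$, so the factor $n$
appears in the Cuntz semigroup itself and no linear trace is needed.
Surjectivity comes from adding subequivalences over the levels of the
tower.

Apart from standard facts recalled in Section~\ref{SecPre}, we quote
only that the weak tracial Rokhlin property survives tensoring with
$\K$. In particular, we do not need the comparison lemmas of
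\cite{AGP21}, the theorem on ranks of soft operators in \cite{ATV25},
Kishimoto's simplicity theorem, or Haagerup's theorem on quasitraces,
all of which enter the proof in \cite{AE25}.

Several ideas are borrowed. The plan of absorbing a small error in the
spectrum near zero, and of reaching an invariant class by an increasing
sequence, is that of \cite{AGP21} and \cite{AE25}, and goes back to
Phillips's work on large subalgebras \cite{Ph14}. Transporting
comparison along the order zero map $b\mapsto\sum_gf_g\af_g(b)$ into a
sequence algebra is the method used in the unital case by Lee and Osaka
\cite{LO19}, following Barlak and Szab\'o \cite{BS16}; see also
\cite{FT25}. Relation (\ref{Idea}) is a version for positive elements of
the familiar matrix units built from Rokhlin projections, as in
\cite{OP12}.

\subsection*{Organization of the paper}
Section~\ref{SecPre} collects general facts which involve no group
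action. In Section~\ref{SecCu} we prove (\ref{Idea}) and
Theorem~\ref{Main}(\ref{Main.3}). Section~\ref{SecRc} contains the
proofs of the other two parts, and Section~\ref{SecEx} gives two
examples.

\section{Preliminaries}\label{SecPre}

Nothing in this section is new. Throughout it, $D$ is a C*-algebra.

\subsection{Cuntz subequivalence}
For $a,b\in(D\otimes\K)_+$, write $a\precsim_Db$ if $v_jbv_j^*\to a$ for
some sequence $(v_j)$ in $D\otimes\K$. If $a,b\in D$, the sequence can
be taken in $D$. The associated equivalence relation is $\sim_D$, and
its classes $[a]$ form the ordered semigroup $\Cu(D)$, with
$[a]+[b]=[a\oplus b]$. We omit $D$ when it is clear.

For the first six parts of the following lemma, see Section~2 of
\cite{Ror92} and Section~2 of \cite{KR00}. The last part is from
\cite{CEI08}.

\begin{lem}\label{Std}
Let $a,b\in D_+$ and let $\ep>0$.
\begin{enumerate}
\item\label{Std.her}
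If $a\in\overline{bDb}$, for example if $a\leq b$, then $a\precsim b$.
Also $a\sim a^2$, and $v^*v\sim vv^*$ for all $v\in D$.
\item\label{Std.sum}
$[a+b]\leq[a]+[b]$, with equality if $ab=0$.
\item\label{Std.close}
If $\|a-b\|<\ep$, then $(a-\ep)_+\precsim b$.
\item\label{Std.ror}
If $a\precsim b$, then there is $\dt>0$ with
$(a-\ep)_+\precsim(b-\dt)_+$, and $(a-\ep)_+$ is Cuntz equivalent to a
positive element of $\overline{bDb}$.
\item\label{Std.sub}
If $a$ and $b$ lie in a hereditary subalgebra $E$ and $a\precsim_Db$,
then $a\precsim_Eb$.
\item\label{Std.full}
If $D$ is simple and $b\neq0$, then $[(a-\ep)_+]\leq m[b]$ for some
$m\in\N$.
\item\label{Std.sup}
Increasing sequences in $\Cu(D)$ have suprema, these are preserved by
the maps induced by homomorphisms, and $[a]=\sup_{t>0}[(a-t)_+]$.
\end{enumerate}
\end{lem}

\begin{lem}\label{Corner}
If $D$ is simple and $E\subseteq D$ is a non-zero hereditary subalgebra,
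then $\Cu(E)\to\Cu(D)$ is an isomorphism of ordered semigroups.
\end{lem}

\begin{proof}
The map is an order embedding by Lemma~\ref{Std}(\ref{Std.sub}). For
$a\in(D\otimes\K)_+$ and $\ep>0$, part (\ref{Std.full}) gives
$b\in(E\otimes\K)_+$ with $(a-\ep)_+\precsim b$. So $[(a-2\ep)_+]$ is in
the range by (\ref{Std.ror}), and then $[a]$ is in the range by
(\ref{Std.sup}).
\end{proof}

\subsection{Small elements and purely positive elements}
We use two classical properties of a non-zero hereditary subalgebra of a
simple C*-algebra which is not of type~I. For every $N\in\N$, it
contains $N$ orthogonal, Cuntz equivalent, non-zero positive elements
(Glimm's lemma; see Lemma~2.4 of \cite{Ph14}). It also contains a
positive element with spectrum $[0,1]$ (\cite{AS85}; see Lemma~2.1 of
\cite{Ph14}).

\begin{lem}\label{Small}
Let $D$ be simple and not of type~I, let
$b_1,\ldots,b_m\in D_+\setminus\{0\}$, and let $N\in\N$. Then there is a
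positive $c\in\overline{b_1Db_1}$ with $\spec(c)=[0,1]$ and
$N[c]\leq[b_j]$ for all $j$.
\end{lem}

\begin{proof}
For non-zero $b,b'\in D_+$, simplicity provides a non-zero $v\in b'Db$.
Then $v^*v\in\overline{bDb}$ and $v^*v\sim vv^*\precsim b'$. This
reduces the lemma to $m=1$. In that case take $N$ elements of
$\overline{b_1Db_1}$ as in Glimm's lemma, and choose $c$ in the
hereditary subalgebra generated by one of them.
\end{proof}

\begin{dfn}
An element $a\in(D\otimes\K)_+$ is \emph{purely positive} if it is not
Cuntz equivalent to a projection. The classes of such elements form
$\Cu_+(D)$, and $\Cu_+(D)^{\af}$ consists of those classes fixed by a
given action $\af$. We call $a$ \emph{soft} if $0$ is a limit point of
$\spec(a)$.
\end{dfn}

The proof of the next lemma follows that of Lemma~3.2 of \cite{Ph14}.

\begin{lem}\label{Soft}
Let $a\in(D\otimes\K)_+$.
\begin{enumerate}
\item\label{Soft.1}
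If $a$ is soft and $\dt>0$, then there are $\eta>0$ and a non-zero
$c\in C^*(a)_+$ such that $(a-\dt)_+\oplus c\precsim(a-\eta)_+$.
\item\label{Soft.2}
If $a$ is purely positive, then it is soft. The converse holds if $D$ is
stably finite.
\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{Soft.1}), choose $\eta>0$ such that $\spec(a)$ meets
$(\eta,\dt)$. Put $c=h(a)$, where $h\geq0$ is continuous and is non-zero
exactly on $(\eta,\dt)$.

For (\ref{Soft.2}), if $a$ is not soft then
$a\sim\chi_{(0,\infty)}(a)$. Suppose that $a$ is soft and equivalent to
a projection $q$. Then $q\sim(q-\frac12)_+\precsim(a-\dt)_+$ for some
$\dt>0$, so (\ref{Soft.1}) gives $q\oplus c\precsim q$ with $c\neq0$. A
projection with this property is infinite (Lemma~3.1 of \cite{KR00}), so
$D$ is not stably finite.
\end{proof}

\subsection{Sequence algebras}
Put $D_\infty=\ell^\infty(\N,D)/c_0(\N,D)$, and embed $D$ as the
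constant sequences. Since $M_m(D_\infty)=M_m(D)_\infty$, the following
lemma also applies to direct sums.

\begin{lem}\label{Seq}
\mbox{}
\begin{enumerate}
\item\label{Seq.1}
Let $(c^{(k)})$ and $(d^{(k)})$ be bounded sequences in $D_+$ whose
images satisfy $c\precsim d$ in $D_\infty$. For every $\ep>0$ there is
$\dt>0$ such that $(c^{(k)}-\ep)_+\precsim_D(d^{(k)}-\dt)_+$ for all
large $k$. In particular, for elements of $D_+$, subequivalence in
$D_\infty$ implies subequivalence in $D$.
\item\label{Seq.2}
Let $a,b\in D_+$ satisfy $a\precsim_Db$. There is a countable set
$F\subseteq D$ containing $a$ and $b$ such that
$ea\precsim_{D_\infty}eb$ for every positive $e\in D_\infty$ commuting
with $F$.
\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{Seq.1}), choose $v\in D_\infty$ and then $\dt>0$ with
$\|v(d-\dt)_+v^*-c\|<\ep$. The same inequality holds in all late
coordinates, so Lemma~\ref{Std}(\ref{Std.close}) applies. For
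(\ref{Seq.2}), choose $v_j\in D$ with $v_jbv_j^*\to a$, and put
$F=\{a,b,v_1,v_2,\ldots\}$. Then $v_j(eb)v_j^*\to ea$.
\end{proof}

\subsection{Functionals and the relative radius of comparison}
A \emph{functional} on $\Cu(D)$ is a map to $[0,\infty]$ preserving
zero, addition, order, and suprema of increasing sequences. By
Proposition~4.2 of \cite{ERS11}, the functionals are exactly the maps
$d_\tau([a])=\lim_k\tau(a^{1/k})$ for lower semicontinuous extended
2-quasitraces $\tau$, and
\begin{equation}\label{Layer}
\tau(a)=\int_0^\infty d_\tau\big([(a-t)_+]\big)\,dt.
\end{equation}
The following definition from \cite{BRTW12} is the one used in
\cite{AE25}. We need it only for simple $D$, where every non-zero class
is full.

\begin{dfn}\label{RcDef}
Let $e\in\Cu(D)$ be full and let $r\in(0,\infty)$. Then $\Cu(D)$ has
\emph{$r$-comparison relative to $e$} if $x\leq y$ whenever
$x,y\in\Cu(D)$ satisfy $\ld(x)+r\ld(e)\leq\ld(y)$ for all functionals
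$\ld$. The infimum of all such $r$ is $\rc(\Cu(D),e)$, with
$\inf\varnothing=\infty$.
\end{dfn}

\section{\texorpdfstring{The isomorphism
$\Cu_+(A^{\af})\cup\{0\}\cong\Cu_+(A)^{\af}\cup\{0\}$}
{The isomorphism of the purely positive parts}}\label{SecCu}

In this section, we compare Cuntz subequivalence over $A^{\af}$, over
$A$, and over the crossed product. We begin with Definition~3.1 of
\cite{FG20}.

\begin{dfn}\label{WTRP}
An action $\af$ of a finite group $G$ on a simple C*-algebra $A$ has the
\emph{weak tracial Rokhlin property} if, given $\ep>0$, a finite set
$F\subseteq A$, and $x,y\in A_+$ with $\|x\|=1$, there are orthogonal
positive contractions $(f_g)_{g\in G}$ in $A$, with sum $f$, such that:
\begin{enumerate}
\item $\|f_gb-bf_g\|<\ep$ for $b\in F$ and $g\in G$.
\item $\|\af_g(f_h)-f_{gh}\|<\ep$ for $g,h\in G$.
\item $(y^2-yfy-\ep)_+\precsim_Ax$.
\item $\|fxf\|>1-\ep$.
\end{enumerate}
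\end{dfn}

\begin{ntn}
In this section and the next, $A$, $G$, $\af$, $n$, and $p$ are as in
Theorem~\ref{Main}. Theorem~1.3 of \cite{FG20} says that the weak
tracial Rokhlin property passes to the minimal tensor product with any
action of $G$ on a simple C*-algebra. We may therefore replace $(A,\af)$
by $(A\otimes\K,\af\otimes\id)$. Then $A^{\af}$, $A$, and
$B=A\rtimes_{\af}G$ are stable, so Cuntz classes and direct sums can be
represented in these algebras themselves. We let $\af_g$, $u_g$, and $p$
act on sequences coordinatewise, and regard $A_\infty$ as a subalgebra
of $B_\infty$.
\end{ntn}

The projection $p$ commutes with invariant elements and satisfies
$u_gp=p$. Hence
\begin{equation}\label{Avg}
pbp=\frac1n\sum_{h\in G}\af_h(b)\,p\qquad\text{for } b\in A_\infty.
\end{equation}
It follows that $b\mapsto pb$ is an isomorphism $A^{\af}\to pBp$, as
observed in \cite{Ros79}.

The next lemma moves Definition~\ref{WTRP} to $A_\infty$. For separable
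$A$, a formulation of this kind is in \cite{FG20}.

\begin{lem}\label{Tower}
Let $F\subseteq A$ be countable and let $a,x\in A_+$ with $x\neq0$.
There are orthogonal positive contractions $(f_g)_{g\in G}$ in
$A_\infty$, commuting with $F\cup\{a\}$, such that, with $f=\sum_gf_g$,
\[
\af_g(f_h)=f_{gh}\ \text{ for } g,h\in G,\qquad
a-fa\precsim_{A_\infty}x,\qquad\text{and}\qquad fx\neq0.
\]
\end{lem}

\begin{proof}
Assume $\|x\|=1$ and put $x_0=(2x-1)_+$. For each $k$, apply
Definition~\ref{WTRP} with $1/k$, the first $k$ elements of
$F\cup\{a\}$, $x_0$, and $a^{1/2}$ in place of $\ep$, $F$, $x$, and $y$.
The resulting sequences define orthogonal positive contractions $f_g$
which commute with $F\cup\{a\}$ and are permuted as required. Since
$\|fx_0f\|=1$ and $x_0\leq2x$, we have $fx\neq0$.

The element $a-fa$ is represented by a sequence of positive elements,
each Cuntz subequivalent to $x_0$. So it is also represented by a
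bounded sequence of the form $(w_kx_0w_k^*)$. Then $(w_kx_0^{1/2})$ is
bounded, and defines $v\in A_\infty$. With $h(t)=\min(2t,1)$, we have
$vh(x)=v$. Thus $a-fa=vv^*=vh(x)v^*\precsim x$.
\end{proof}

Any such tower satisfies
\begin{equation}\label{Kill}
f_hu_gf_h=f_hf_{gh}u_g=0\qquad\text{for } g,h\in G
\text{ with } g\neq1.
\end{equation}
We first use this to see that $A$ contains elements which are
arbitrarily small in $B$. The compression argument is modelled on
\cite{Kis81}.

\begin{lem}\label{Below}
For every non-zero $z\in B_+$ there is a non-zero $x\in A_+$ with
$x\precsim_Bz$.
\end{lem}

\begin{proof}
Write $z=\sum_gz_gu_g$ with $z_g\in A$. The canonical conditional
expectation is faithful, so $z_1$ is positive and non-zero.
Lemma~\ref{Tower} gives a tower commuting with all the $z_g$ such that
$f_hz_1\neq0$ for some $h$. By (\ref{Kill}),
\[
c=f_hzf_h=f_hz_1f_h
\]
is a non-zero positive element of $A_\infty$, and
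$c\precsim_{B_\infty}z$. Lift $c$ to a bounded sequence $(c^{(k)})$ in
$A_+$. Then $(c^{(k)}-\|c\|/2)_+$ is non-zero for infinitely many $k$.
By Lemma~\ref{Seq}(\ref{Seq.1}), it is subequivalent to $z$ in $B$ for
all large $k$.
\end{proof}

\begin{cor}\label{Morita}
The algebras $B$ and $A^{\af}$ are simple and not of type~I, and
$[a]\mapsto[pa]$ is an isomorphism of ordered semigroups
$\Cu(A^{\af})\to\Cu(B)$.
\end{cor}

\begin{proof}
By Lemma~\ref{Below}, a non-zero closed ideal of $B$ contains a non-zero
element of $A$, hence contains $A$, hence equals $B$. As $A\subseteq B$,
the algebra $B$ is not of type~I. Both properties pass to the non-zero
corner $pBp\cong A^{\af}$. Now apply Lemma~\ref{Corner}.
\end{proof}

The following proposition is the main step of the paper.

\begin{prp}\label{Key}
Let $a,b\in(A^{\af})_+$ and let $z\in\Cu(B)\setminus\{0\}$. Then, in
$\Cu(B)$:
\begin{enumerate}
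\item\label{Key.1}
If $a\precsim_Ab$, then $[pa]\leq[pb]+z$.
\item\label{Key.2}
$[a]\leq n[pa]+z$ and $n[pa]\leq[a]+nz$.
\end{enumerate}
\end{prp}

\begin{proof}
We may assume $a\precsim_Ab$, since for (\ref{Key.2}) we can take $b=a$.
Let $F$ be as in Lemma~\ref{Seq}(\ref{Seq.2}). Use Lemma~\ref{Below} to
choose a non-zero $x\in A_+$ with $[x]\leq z$, and apply
Lemma~\ref{Tower} to $F$, $a$, and $x$. By Lemma~\ref{Seq}(\ref{Seq.1}),
it suffices to prove the inequalities in $\Cu(B_\infty)$.

Fix $g\in G$ and put $v=pf_ga$. By (\ref{Kill}) and (\ref{Avg}),
respectively,
\[
v^*v=af_gpf_ga=\tfrac1n(f_ga)^2
\qquad\text{and}\qquad
vv^*=pf_g^2a^2p=\tfrac1n(pfa)^2.
\]
The same computation applies to $b$. Since the elements $f_ga$ are
orthogonal, we get
\begin{equation}\label{Exact}
[f_ga]=[pfa],\qquad[f_gb]=[pfb],\qquad\text{and}\qquad[fa]=n[pfa].
\end{equation}
Moreover $0\leq p(a-fa)\leq a-fa\precsim x$, because $a-fa$ is
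invariant. So
\begin{equation}\label{Error}
[a]\leq[fa]+z\qquad\text{and}\qquad[pa]\leq[pfa]+z.
\end{equation}
Combining (\ref{Exact}) and (\ref{Error}), and using $f_1a\precsim f_1b$
in the first line, we obtain
\begin{align*}
[pa]&\leq[f_1a]+z\leq[f_1b]+z=[pfb]+z\leq[pb]+z,\\
[a]&\leq[fa]+z=n[pfa]+z\leq n[pa]+z,\\
n[pa]&\leq n[pfa]+nz=[fa]+nz\leq[a]+nz.\qedhere
\end{align*}
\end{proof}

A soft element absorbs the error term. This recovers Proposition~3.10 of
\cite{AE25}.

\begin{cor}\label{Reflect}
Let $a,b\in(A^{\af})_+$, with $b$ soft. If $a\precsim_Ab$, then
$a\precsim_{A^{\af}}b$.
\end{cor}

\begin{proof}
Let $\ep>0$ and choose $\dt>0$ with $(a-\ep)_+\precsim_A(b-\dt)_+$.
Lemma~\ref{Soft}(\ref{Soft.1}) gives a non-zero $c\in(A^{\af})_+$ with
$(b-\dt)_+\oplus c\precsim_{A^{\af}}b$. By
Proposition~\ref{Key}(\ref{Key.1}) with $z=[pc]$, and
Corollary~\ref{Morita},
\[
(a-\ep)_+\precsim_{A^{\af}}(b-\dt)_+\oplus c\precsim_{A^{\af}}b.
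\]
Now let $\ep\to0$.
\end{proof}

For surjectivity we need the following counterpart of Lemma~3.22 of
\cite{AE25}.

\begin{lem}\label{Interp}
Let $a\in A_+$ be soft, and suppose that $\af_g(a)\sim_Aa$ for all
$g\in G$. For every $\ep>0$ there are $\theta>0$ and a soft
$b\in(A^{\af})_+$ such that
\[
(a-2\ep)_+\precsim_Ab\precsim_A(a-\theta)_+.
\]
\end{lem}

\begin{proof}
Write $a_t=(a-t)_+$. By Lemma~\ref{Std}(\ref{Std.ror}), we can choose
$\dt>0$ and then $\eta>0$ such that
\begin{equation}\label{Sandwich}
a_\ep\precsim_A\af_g(a_\dt)\precsim_Aa_\eta
\qquad\text{for all } g\in G.
\end{equation}
By Lemma~\ref{Soft}(\ref{Soft.1}), there are $\theta>0$ and a non-zero
$c\in A_+$ with $a_\eta\oplus c\precsim_Aa_\theta$.

We next find a soft $x\in(A^{\af})_+$ with $x\precsim_Ac$. Using
Lemma~\ref{Small} twice, choose non-zero $c',w\in A_+$ with
$n[c']\leq[c]$ and $w\precsim_A\af_g^{-1}(c')$ for all $g$. Then
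$\sum_g\af_g(w)$ is non-zero, invariant, and subequivalent to $c$ in
$A$. Applying Lemma~\ref{Small} to this element, in $A^{\af}$, gives $x$.

Apply Lemma~\ref{Tower} to $a_\ep$ and $x$, with $F$ the union of the
sets which Lemma~\ref{Seq}(\ref{Seq.2}) assigns to the relations
(\ref{Sandwich}). Put
\[
d=\sum_{g\in G}f_g\,\af_g(a_\dt).
\]
Multiplying (\ref{Sandwich}) by $f_g$ and adding the orthogonal terms
gives $fa_\ep\precsim d\precsim fa_\eta$. Therefore, in $A_\infty$,
\[
a_\ep\precsim d\oplus x\qquad\text{and}\qquad d\precsim a_\eta.
\]
Since $d$ is invariant, averaging a positive lift gives a lift
$(d^{(k)})$ in $(A^{\af})_+$. Apply Lemma~\ref{Seq}(\ref{Seq.1}) to the
first relation with $\ep$, getting a number $\gamma>0$, and then to the
second relation with $\gamma$. For large $k$ we obtain
\[
a_{2\ep}\precsim_A(d^{(k)}-\gamma)_+\oplus x
\precsim_Aa_\eta\oplus c\precsim_Aa_\theta.
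\]
Take $b=(d^{(k)}-\gamma)_+\oplus x$, which is soft because $x$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(\ref{Main.3})]
Both $A$ and its subalgebra $A^{\af}$ are stably finite. By
Lemma~\ref{Soft}(\ref{Soft.2}), in each of them the purely positive
elements are the soft ones. So the two sets in the statement are
semigroups, and $\Cu(\iota)$ maps the first into the second. It is an
order embedding by Corollary~\ref{Reflect}.

Let $[a]\in\Cu_+(A)^{\af}$. Repeated use of Lemma~\ref{Interp}, in which
$\theta$ can be decreased at will, gives positive numbers $\ep_j\to0$
and soft elements $b_j\in(A^{\af})_+$ with
\[
(a-\ep_j)_+\precsim_Ab_j\precsim_A(a-\ep_{j+1})_+
\qquad\text{for all } j\in\N.
\]
By Corollary~\ref{Reflect}, the classes $[b_j]$ increase in
$\Cu(A^{\af})$. By Lemma~\ref{Std}(\ref{Std.sup}), their supremum is
mapped to $[a]$. It is not the class of a projection, since $[a]$ is
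not. This proves surjectivity.
\end{proof}

\section{The relative radius of comparison of the fixed point algebra
and the crossed product}\label{SecRc}

In this section, we deduce the remaining parts of Theorem~\ref{Main}. To
apply Corollary~\ref{Reflect}, we replace a projection by a slightly
smaller soft element, as is done for unital algebras in \cite{Ph14} and
\cite{AGP21}.

\begin{proof}[Proof of Theorem~\ref{Main}(\ref{Main.1})]
Suppose that $\Cu(A)$ has $r$-comparison relative to $[a]$, and let
$N\in\N$. It is enough to show that $\Cu(A^{\af})$ has
$(r+\frac1N)$-comparison relative to $[a]$. So let $x,y\in(A^{\af})_+$
satisfy
\begin{equation}\label{Gap}
\ld([x])+\big(r+\tfrac1N\big)\ld([a])\leq\ld([y])
\end{equation}
for all functionals $\ld$ on $\Cu(A^{\af})$. Taking for $\ld$ the
functional which is infinite on every non-zero class shows that
$y\neq0$. We claim that there is a soft $b\in(A^{\af})_+$ with
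$b\precsim_{A^{\af}}y$ and
\begin{equation}\label{Gap2}
\ld([x])+r\ld([a])\leq\ld([b])\qquad\text{for all } \ld.
\end{equation}

If $y$ is soft, take $b=y$. Otherwise we may assume that $y$ is a
projection. Lemma~\ref{Small} gives a positive $c\in yA^{\af}y$ with
$\spec(c)=[0,1]$ and $N[c]\leq[a]$. Then $b=y-c$ is soft, $0\leq b\leq y$,
and
\begin{equation}\label{Loss}
\ld([y])\leq\ld([b])+\ld([c])\leq\ld([b])+\tfrac1N\ld([a]).
\end{equation}
If $\ld([b])=\infty$, then (\ref{Gap2}) is trivial. If not, then
$\ld([y])<\infty$, since $[y]=[(y-\frac12)_+]\leq m[b]$ for some $m$ by
Lemma~\ref{Std}(\ref{Std.full}). Then $\ld([a])<\infty$ by (\ref{Gap}),
and we can cancel $\frac1N\ld([a])$ from (\ref{Gap}) and (\ref{Loss}).
This proves the claim.

Every functional on $\Cu(A)$, composed with $\Cu(\iota)$, is a
functional on $\Cu(A^{\af})$. So (\ref{Gap2}) and $r$-comparison give
$x\precsim_Ab$. By Corollary~\ref{Reflect},
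$x\precsim_{A^{\af}}b\precsim_{A^{\af}}y$.
\end{proof}

The following proposition extends Theorem~4.7 of \cite{AE25}, which
concerns traces and elements of the Pedersen ideal. For unital algebras,
the value of a normalized quasitrace on $p$ was found in \cite{AGP21}.

\begin{prp}\label{Rank}
Let $a\in(A^{\af})_+$. Then $\ld([a])=n\ld([pa])$ for every functional
$\ld$ on $\Cu(B)$, and $\tau(a)=n\tau(pa)$ for every lower
semicontinuous extended 2-quasitrace $\tau$ on $B$.
\end{prp}

\begin{proof}
Assume $a\neq0$ and let $N\in\N$. By Lemma~\ref{Small}, there is a
non-zero $z\in\Cu(B)$ with $Nz\leq[pa]\leq[a]$.
Proposition~\ref{Key}(\ref{Key.2}) now gives
\[
\ld([a])\leq\big(n+\tfrac1N\big)\ld([pa])
\qquad\text{and}\qquad
n\ld([pa])\leq\big(1+\tfrac nN\big)\ld([a]).
\]
Letting $N\to\infty$ proves the first statement, whether the values are
finite or not. The second follows from (\ref{Layer}), since
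$(pa-t)_+=p(a-t)_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(\ref{Main.2})]
By Proposition~\ref{Rank}, $r$-comparison for $\Cu(B)$ relative to $[a]$
is the same condition as $nr$-comparison relative to $[pa]$. This is the
first equality. The second follows from Corollary~\ref{Morita}, and the
inequality is Theorem~\ref{Main}(\ref{Main.1}).
\end{proof}

\section{Examples}\label{SecEx}

The first example shows that the statements above are sharp, and the
second uses the removal of exactness.

\begin{exa}\label{Sharp}
Section~6 of \cite{AGP21} constructs a Rokhlin action $\af$ of
$\mathbb{Z}/2\mathbb{Z}$ on a simple unital AH algebra $A$ with
$0<\rc(A^{\af})=\rc(A)<\infty$. For stably finite simple unital
algebras, the radius relative to $[1]$ is the usual one, by
Proposition~3.2.3 of \cite{BRTW12}. So both inequalities in
Theorem~\ref{Main} are equalities for this action and $a=1$. Also, in
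Example~4.7 of \cite{AGP21} the map $\Cu(\iota)$ is not injective, so
the term $z$ cannot be deleted from Proposition~\ref{Key}(\ref{Key.1}).
\end{exa}

\begin{exa}
Let $\af$ be the action on the AH algebra $A$ in Example~\ref{Sharp},
and let $\beta$ be any action of $\mathbb{Z}/2\mathbb{Z}$ on a simple
C*-algebra $D$ which is not exact. Then $C=A\otimes_{\min}D$ is simple
and not exact, hence not of type~I. The action $\gamma=\af\otimes\beta$
has the weak tracial Rokhlin property by Theorem~1.3 of \cite{FG20}. For
every non-zero $a\in(C^{\gamma}\otimes\K)_+$, Theorem~\ref{Main} gives
\[
\rc\big(\Cu(C\rtimes_{\gamma}\mathbb{Z}/2\mathbb{Z}),[a]\big)
=\tfrac12\cdot\rc\big(\Cu(C^{\gamma}),[a]\big)
\leq\tfrac12\cdot\rc\big(\Cu(C),[a]\big).
\]
\end{exa}

\end{document}
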